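# A short proof of the Muller–Schupp theorem for quasi-transitive inverse graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rodaro proved that a quasi-transitive inverse graph is context-free if and only if it is quasi-isometric to a tree, if and only if its automorphism group is finitely generated and virtually free. We give a short proof of his full theorem, including the hard implication, which his proof quotes from the literature. The main step is a counting argument that produces an equivariant quasi-isometry to a tree. We use no ends, accessibility or tree decompositions, and we assume neither Stallings' theorem nor the Muller–Schupp theorem.

## 1. Introduction

### Definitions and statements

Let $A$ be a finite alphabet. An *inverse graph* $\Gamma$ is a connected graph whose directed edges are labelled by $A\sqcup A^{-1}$, such that an edge labelled $a$ has a reverse edge labelled $a^{-1}$, and edges leaving the same vertex have different labels.

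Write $x\cdot u$ for the endpoint of the walk from $x$ with label $u$, if that walk exists. In that case $x\cdot u=x\cdot\bar u$, where $\bar u$ is the free reduction of $u$. For a root $o$, put
$$L(\Gamma,o)=\{u: o\cdot u=o\}.$$
The reduced words in $L(\Gamma,o)$ form a subgroup of the free group $F_A$, which we identify with $\pi_1(\Gamma,o)$.

Morphisms preserve labels. A *cover* is a morphism that is bijective on the edges leaving each vertex, so that walks lift. Automorphisms satisfy $g(x\cdot u)=(gx)\cdot u$, so $\operatorname{Aut}(\Gamma)$ acts freely on the vertices. We call $\Gamma$ *quasi-transitive* if this action has finitely many orbits.

Let $d$ be the graph metric and put $|x|=d(o,x)$. A *cone* (or end-cone) of level $n\ge1$ is a component $C$ of the subgraph induced on $\{x:|x|\ge n\}$. Its *frontier* is $\partial C=\{x\in C:|x|=n\}$. This is exactly the set of vertices of $C$ with a neighbour outside $C$. Two cones have the same *type* if some isomorphism between them maps frontier onto frontier.

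**Theorem 1** (Rodaro [R]). *Let $\Gamma$ be a quasi-transitive inverse graph with root $o$. Put $G=\operatorname{Aut}(\Gamma)$ and $L=L(\Gamma,o)$. The following are equivalent.*

- **(1)** *$L$ is a context-free language.*
- **(1′)** *$\Gamma$ has finitely many types of cones.*
- **(2)** *$\Gamma$ is quasi-isometric to a tree.*
- **(3)** *$G$ is the fundamental group of a finite graph of finite groups.*
- **(4)** *$G$ is finitely generated and virtually free.*
- **(5)** *There are a cover $\psi:\Gamma\to\Lambda$ of a finite inverse graph $\Lambda$, and a homomorphism $\eta$ from $\pi_1(\Lambda,\psi(o))$ onto a free group of finite rank, such that $\ker\eta$ is the set of reduced words in $L$.*

Rodaro states this for infinite $\Gamma$; we do not need that hypothesis. We also give a short derivation of his second main result, a weak form of a conjecture of Brough [Br].

**Theorem 2** (Rodaro [R]). *Let $H$ be a group with finite generating set $A$, and let $k\ge1$. The word problem of $H$ equals $\bigcap_{i=1}^kL(\Gamma_i,o_i)$ for some quasi-transitive inverse graphs $\Gamma_i$ quasi-isometric to trees if and only if a finite-index subgroup of $H$ embeds in a direct product of $k$ free groups.*

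### Previous proofs

For Cayley graphs, Theorem 1 contains the Muller–Schupp theorem [MS1] and the structure theorem for finitely generated virtually free groups [KPS]. Its difficulty lies in obtaining (3), that is, in making $G$ act on a tree with finite stabilisers. The known routes are these.

- The classical route combines Stallings' theorem on ends [St] with Dunwoody's accessibility theorem [D2]. Rodaro remarks that the resulting theorem for groups transfers to $\Gamma$ by the Švarc–Milnor lemma.
- Antolín [An] uses instead a theorem of Dunwoody [D1] on almost invariant functions, which is a consequence of the Almost Stability Theorem [DD].
- One can take a Dicks–Dunwoody structure tree [DD] and compare its ends with those of the graph [Mö, TW, Kr].
- Diekert and Weiß [DW, §§3–5] give the simplest self-contained proof I know. For each bi-infinite path they select cuts by a two-stage minimisation, and they build a tree from these cuts. To control the stabilisers, they attach a block to each vertex of the tree, prove that blocks have at most one end, and then use finite treewidth.

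Rodaro's proof quotes [DW] for this step. It also uses a quasi-tree criterion from [GSS], a theorem of Ceccherini-Silberstein and Woess [CW], and an analysis of graphs decorated by a grammar.

### What is new

The contribution is the proof, and its new step is inequality $(*)$ in Section 4.

We write one cone from each $G$-orbit as a sum modulo 2 of irreducible cuts. The translates of these cuts define a tree. A vertex $x$ is separated from $o$ by $|x|$ cones, and hence, by parity, by at least $|x|/c$ of the cuts, for a constant $c$. The number of separating cuts is a distance in the tree, so this one estimate gives both (2) and (3).

Counting separating cuts is familiar from spaces with walls. The point here is that the count survives the passage from cones to irreducible cuts, so the vertices of the tree never have to be analysed. To my knowledge the theorem has not been proved this way before.

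| Step | In [R] and [DW] | Here |
|---|---|---|
| Finitely many cone types | grammar-decorated graphs | translate the frontier |
| Nested cuts | two-stage minimisation | Bergman's weight |
| Finite stabilisers | blocks, ends, treewidth | inequality $(*)$ |
| Quasi-isometry to a tree | criterion from [GSS] | inequality $(*)$ |
| Theorem 2, "if" | inverse transducers | Schreier graphs |

The other ingredients of Theorem 1 are known. We credit them where they appear and prove them in full. Only the following textbook facts are assumed.

- Context-free languages are those accepted by pushdown automata, and they have grammars in Chomsky normal form [HU].
- A group acting on a tree without inversions is the fundamental group of the quotient graph of stabilisers. Conversely, the fundamental group of a graph of groups acts on a tree without inversions, and the vertex stabilisers are the conjugates of the vertex groups [Se, I.5].
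- Groups acting freely on trees are free, and so are subgroups of free groups [Se, I.3]. Finite-index subgroups of finitely generated groups are finitely generated.

The results of [R] on graphs that are not quasi-transitive are neither used nor reproved.

### Plan

In Sections 2–5 we keep the notation of Theorem 1 and write $V$ for the vertex set of $\Gamma$. We use one auxiliary condition.

- **(B)** *The frontiers of the cones have uniformly bounded diameter in $\Gamma$.*

Section 2 shows that each of (1), (1′), (2) implies (B). Sections 3 and 4 show that (B) implies (1′), (2) and (3). Section 5 shows (3) ⇒ (4) ⇒ (5) ⇒ (1).

## 2. Bounded frontiers

The parse-tree argument below is that of Muller and Schupp [MS1, MS2].

**Lemma 3.** *Each of (1), (1′) and (2) implies (B).*

*Proof.* A frontier is a finite subset of a connected cone. Its diameter measured inside the cone depends only on the type, and bounds its diameter in $\Gamma$. So (1′) implies (B).

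Now let $C$ be a cone of level $n$, and let $x,y\in\partial C$. Choose a geodesic $\alpha$ from $o$ to $x$, a walk $\beta$ in $C$ from $x$ to $y$, and a geodesic $\gamma$ from $y$ to $o$. It suffices to find a constant $K$, independent of all these choices, such that
$$\text{some vertex $z$ of $\beta$ is within distance $K$ of both $\alpha$ and $\gamma$.}\tag{$\dagger$}$$
Indeed, let $p$ lie on $\alpha$ with $d(p,z)\le K$. Then $|p|\ge n-K$, so $d(p,x)\le K$ and $d(x,z)\le2K$. Likewise $d(y,z)\le2K$, so $d(x,y)\le4K$.

*Assume (2).* Let $\phi$ be a quasi-isometry from $\Gamma$ to a tree, and let $m$ be the median of $\phi(o),\phi(x),\phi(y)$. The image of each of $\alpha,\beta,\gamma$ moves in bounded steps between two of these three points, so it passes within bounded distance of $m$. This gives three vertices, one on each walk, whose images are a bounded distance apart. The vertices themselves are then a bounded distance apart, which proves $(\dagger)$.

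*Assume (1).* Take a grammar for $L$ in Chomsky normal form. Choose $K\ge1$ so that every variable that derives a terminal word derives one of length at most $K$. If $\beta$ has length at most $1$, take $z=x$. Otherwise fix a parse tree for the label of the closed walk $\alpha\beta\gamma$.

Each node spans a subwalk, and the endpoints of this subwalk are at distance at most $K$. To see this, write the whole label as $uvw$, where $v$ is the word below the node. Then $uv'w\in L$ for some $v'$ of length at most $K$, and
$$o\cdot uv'=o\cdot w^{-1}=o\cdot uv.$$

Take the lowest node whose span contains $\beta$. It has two children, neither of which spans all of $\beta$, so their subwalks meet at a vertex $z$ of $\beta$. The first subwalk starts on $\alpha$ and the second ends on $\gamma$. This proves $(\dagger)$. ∎

## 3. Two lemmas on cuts

In this section and the next, an *edge* of $\Gamma$ means an unordered pair of distinct adjacent vertices. The graph is locally finite, and $G$ has finitely many orbits of edges.

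For $C\subseteq V$, put $C^*=V\setminus C$, and let $\delta C$ be the set of edges with exactly one endpoint in $C$. Write $+$ for symmetric difference, so that $\delta(C+D)=\delta C+\delta D$. Since $\Gamma$ is connected, $\delta C$ determines $C$ up to complement.

We call $C$ a *cut* if $\delta C$ is finite. The four *corners* $C\cap D$, $C\cap D^*$, $C^*\cap D$, $C^*\cap D^*$ of two cuts are again cuts. The two cuts are *nested* if one of their corners is empty.

Following Bergman [Be], define formal power series
$$\mu(X,Y)=\sum_{x\in X,\ y\in Y}t^{\,d(x,y)},\qquad \mu(C)=\mu(C,C^*).$$
For a cut $C$, the *weight* $\mu(C)$ has finite coefficients, because a geodesic from $C$ to $C^*$ must use an edge of $\delta C$. Also
$$\mu(C)=|\delta C|\,t+\text{higher terms},\qquad \mu(gC)=\mu(C^*)=\mu(C).$$
Order $\mathbb Z[[t]]$ lexicographically, lowest powers first. This is a total order compatible with addition.

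A cut is *irreducible* if it is not the sum of two cuts of strictly smaller weight. Irreducibility is preserved by $G$. It is also preserved by complementation, since $(C+D)^*=C+D^*$. The cuts $\emptyset$ and $V$ have weight $0$ and are irreducible.

The next lemma is due to Bergman, Bowditch and Dunwoody; see [Be], [Bo, §8] and [Di, §5].

**Lemma 4.** *(a) Any two irreducible cuts are nested. (b) Every cut is a finite sum of irreducible cuts.*

*Proof.* (a) Let $C,D$ be irreducible. After taking complements, we may assume that $C\cap D$ is a corner of least weight. Since $C=(C\cap D)+(C\setminus D)$, irreducibility gives $\mu(C\setminus D)\ge\mu(C)$. Likewise $\mu(D\setminus C)\ge\mu(D)$. Sorting pairs of vertices by the corners they lie in gives
$$\mu(C)+\mu(D)=\mu(C\setminus D)+\mu(D\setminus C)+2\mu(C\cap D,\ C^*\cap D^*).$$
So the last term vanishes, and $C\cap D$ or $C^*\cap D^*$ is empty.

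(b) Call a cut *bad* if it is not such a sum. Suppose bad cuts exist, and choose a bad $C_1$ with $k=|\delta C_1|$ least. Then $k\ge1$. A bad cut is the sum of two cuts of smaller weight, at least one of which is bad. So there are bad cuts $C_1,C_2,\dots$ of strictly decreasing weight, and all have $|\delta C_i|=k$.

After translating the $C_i$ and passing to a subsequence, we may assume that all $\delta C_i$ contain one edge $e$, and that the indicator functions of the $C_i$ converge pointwise to that of a set $B$. Then $e\in\delta B$, and each edge of $\delta B$ lies in $\delta C_i$ for all large $i$. Hence $|\delta B|\le k$, and $\delta B\subseteq\delta C_i$ for all large $i$.

The equality $\delta B=\delta C_i$ forces $\mu(C_i)=\mu(B)$, so it holds for at most one $i$. Choose $i$ with $\delta B\subsetneq\delta C_i$. Both $B$ and $B+C_i$ then have fewer than $k$ boundary edges, so neither is bad. Their sum $C_i$ is therefore not bad, a contradiction. ∎

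The second lemma is Dunwoody's tree construction [D1], [DD, II.1].

**Lemma 5.** *Let $\mathcal N$ be a set of pairwise nested nonempty cuts, closed under $G$ and under complementation. Suppose that*
$$\rho(x,y)=\#\{C\in\mathcal N: x\in C,\ y\notin C\}$$
*is finite for all $x,y\in V$. Then there are a tree $T$ with a $G$-action and an equivariant map $f:V\to T$ such that $d_T(f(x),f(y))=\rho(x,y)$.*

*Proof.* An *orientation* is a set $\sigma\subseteq\mathcal N$ that contains exactly one of $C,C^*$ for each $C\in\mathcal N$, and has no two disjoint members. For example, $f(x)=\{C\in\mathcal N:x\in C\}$ is an orientation.

The vertices of $T$ are the orientations that differ from $f(o)$, and hence from every $f(x)$, in finitely many members. Join $\sigma$ and $\tau$ if $|\sigma\setminus\tau|=1$. Then $G$ acts on $T$ and $f$ is equivariant.

Given vertices $\sigma\ne\tau$, let $C$ be minimal under inclusion in the finite set $\sigma\setminus\tau$. Replacing $C$ by $C^*$ in $\sigma$ gives an orientation. Otherwise some $D\in\sigma$ would satisfy $D\subsetneq C$, and by minimality $\tau$ would contain the disjoint sets $D$ and $C^*$. By induction, $T$ is connected and $d_T(\sigma,\tau)=|\sigma\setminus\tau|$. This gives the distance formula.

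Finally, let $\sigma,\sigma',\sigma''$ be a path with $\sigma\ne\sigma''$, whose first step discards $C$ and whose second discards $D$. Then $D\ne C,C^*$, and
$$C,D\in\sigma,\qquad C^*,D\in\sigma',\qquad C^*,D^*\in\sigma''.$$
The only corner that can be empty is $C\cap D^*$, so $C\subsetneq D$. Thus the discarded cuts increase strictly along any walk without backtracking, and $T$ has no cycle. ∎

## 4. The counting argument

**Proposition 6.** *Condition (B) implies (1′), (2) and (3).*

*Proof.* **Step 1: finitely many cones up to translation.** We argue as [MS2] does for Cayley graphs. Let $b$ bound the diameters of the frontiers, and choose $r$ so that every vertex is within distance $r$ of the orbit $Go$. Every cone has a translate whose boundary edges lie in the ball of radius $r+b+1$ about $o$. Only finitely many subsets of $V$ have this property.

So there is a finite set $\mathcal C$ of cones such that every cone is a translate of a member of $\mathcal C$. An automorphism that carries one cone onto another preserves the property of having a neighbour outside the cone, so it carries frontier onto frontier. This proves (1′).

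**Step 2: the tree.** By Lemma 4(b), write each $C\in\mathcal C$ as a finite sum of irreducible cuts. Let $\mathcal N$ consist of all translates of these finitely many summands and of their complements, omitting $\emptyset$ and $V$. Translating the chosen sums, we obtain an integer $R\ge0$ with the following property.

> Every cone $C$ is a finite sum of sets $D\in\mathcal N\cup\{V\}$, each of which has all endpoints of $\delta D$ within distance $R$ of $\partial C$.

The members of $\mathcal N$ are nested by Lemma 4(a). Their boundaries have bounded diameter, so each edge lies in $\delta D$ for only finitely many $D\in\mathcal N$. A cut separating $x$ from $y$ has a boundary edge on any fixed path from $x$ to $y$, so $\rho(x,y)$ is finite. Let $f:V\to T$ be given by Lemma 5.

**Step 3: the count.** Let $x\in V$ and $1\le n\le|x|$. The cone of level $n$ containing $x$ does not contain $o$. By parity, one of its summands separates $x$ from $o$. Let $D_n\in\mathcal N$ be that summand or its complement, whichever contains $x$.

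The set $\delta D_n$ is nonempty, and each of its endpoints $v$ satisfies $n-R\le|v|\le n+R$. So a given cut equals $D_n$ for at most $2R+1$ values of $n$. Therefore
$$d_T(f(x),f(o))=\rho(x,o)\ \ge\ \frac{|x|}{2R+1}.\tag{$*$}$$

**Step 4: conclusions.** Replace $T$ by the union of the geodesics $[f(x),f(y)]$ with $d(x,y)\le1$. Up to $G$ there are finitely many of these, so their lengths are at most some $M$. Their union is an invariant subtree with finitely many orbits of vertices and edges.

Now $f$ is $M$-Lipschitz, and every vertex of $T$ is within distance $M$ of $f(V)$. Given $x,y\in V$, choose $g$ with $d(y,go)\le r$ and apply $(*)$ to $g^{-1}x$. This gives
$$d_T(f(x),f(y))\ge\frac{d(x,y)-r}{2R+1}-Mr.$$
So $f$ is a quasi-isometry, which proves (2).

If $g$ fixes a vertex $\sigma$ of $T$, then $d_T(f(go),f(o))\le2\,d_T(\sigma,f(o))$. By $(*)$, the vertex $go$ lies in a finite ball depending only on $\sigma$. Since $G$ acts freely on $V$, the stabiliser of $\sigma$ is finite. Edge stabilisers are then finite too. Subdivide the edges of $T$ to remove inversions. The quotient is a finite graph of finite groups with fundamental group $G$, which proves (3). ∎

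## 5. Closing the cycle

**(3) ⇒ (4).** This is the classical argument of [KPS] and [Se, II.2.6]. Fix a spanning tree of the graph of groups. Then $G$ is generated by the vertex groups and one stable letter for each remaining edge, so it is finitely generated.

Let $\Omega$ be a nonempty finite set whose size is divisible by the order of every vertex group. Each vertex group can act freely on $\Omega$, and any two free actions of a finite group on $\Omega$ are conjugate. Working outwards along the spanning tree, we can therefore choose free actions of the vertex groups that agree on its edge groups. Send each stable letter to a permutation that conjugates the two actions of its edge group.

This defines a homomorphism $G\to\operatorname{Sym}(\Omega)$ that is injective on every vertex group. Its kernel has finite index and acts freely on the Bass–Serre tree, so it is free.

**(4) ⇒ (5).** Let $F\le G$ be free of finite index, and hence of finite rank. The quotient $\Lambda=F\backslash\Gamma$ is a finite inverse graph, and the projection $\psi$ is a cover.

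For $u\in\pi_1(\Lambda,\psi(o))$, the vertex $o\cdot u$ exists and lies in $Fo$. Define $\eta(u)\in F$ by $o\cdot u=\eta(u)o$. Then
$$o\cdot\overline{uv}=(\eta(u)o)\cdot v=\eta(u)\eta(v)o,$$
so $\eta$ is a homomorphism. It is onto because $\Gamma$ is connected. Its kernel is the set of reduced words $u$ with $o\cdot u=o$.

**(5) ⇒ (1).** Walks lift along $\psi$, and free reduction does not change the endpoint of a walk. So $u\in L$ if and only if $u$ labels a closed walk at $\psi(o)$ and $\eta(\bar u)=1$.

For each vertex $p$ of $\Lambda$, choose a word $s_p$ with $\psi(o)\cdot s_p=p$, taking $s_{\psi(o)}$ empty. Give the edge from $p$ to $q$ with label $a$ the value $\eta(\overline{s_pas_q^{-1}})$. Along a closed walk at $\psi(o)$ with label $u$, the product of these values telescopes to $\eta(\bar u)$.

A pushdown automaton can follow its input through $\Lambda$ in its finite control, rejecting if an edge is missing. On its stack it keeps the product of the values as a reduced word. To multiply by a free generator or its inverse, it pops if the top letter cancels and pushes otherwise. It accepts if it finishes at $\psi(o)$ with trivial product. This automaton accepts exactly $L$.

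This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

Let $W$ be the word problem of $H$, that is, the set of words over $A\sqcup A^{-1}$ that represent $1$.

**Only if.** This direction follows [R]. Suppose that $W=\bigcap_iL(\Gamma_i,o_i)$, and take $\psi_i,\Lambda_i,\eta_i$ as in (5). Since $uu^{-1}\in W$ for every word $u$, every word can be read from the root of $\Lambda_i$. So $F_A$ acts on the finite vertex set of $\Lambda_i$, and the stabiliser $P_i=\pi_1(\Lambda_i,\psi_i(o_i))$ has finite index. Hence $P=\bigcap_iP_i$ has finite index in $F_A$.

The homomorphism $(\eta_1,\dots,\eta_k)$ maps $P$ to a direct product of $k$ free groups. Its kernel is the set of reduced words in $W$, which is the kernel of $F_A\to H$. So the image of $P$ in $H$ has finite index and embeds in that product.

**If.** Let $H_0\le H$ have finite index and embed in a product $F_1\times\dots\times F_k$ of free groups. Let $K_i$ be the kernel of the projection $H_0\to F_i$. Let $\Gamma_i$ be the Schreier graph with vertices $K_ih$ for $h\in H$, edges from $K_ih$ to $K_iha$ labelled $a$, and root $o_i=K_i$. Then $L(\Gamma_i,o_i)$ consists of the words that represent elements of $K_i$. Since $\bigcap_iK_i=1$, these languages intersect in $W$.

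The finitely generated free group $H_0/K_i$ acts faithfully on $\Gamma_i$ by left multiplication, with $[H:H_0]$ orbits of vertices. So $\Gamma_i$ is quasi-transitive. Since $\operatorname{Aut}(\Gamma_i)$ acts freely, a subgroup with finitely many orbits has finite index. Thus $\Gamma_i$ satisfies (4), and by Theorem 1 it is quasi-isometric to a tree. ∎
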